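\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[A short proof of nonLERFness of amalgamations]{A short proof that geometrically finite amalgamations of hyperbolic $3$-manifold groups are not LERF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E26, 20E06, 57K32, 22E40}
\keywords{subgroup separability, amalgamated products, hyperbolic $3$-manifolds, fibered classes}

\begin{abstract}
Hongbin Sun proved that an amalgamation of two finite volume hyperbolic $3$-manifold groups along a nontrivial geometrically finite subgroup of infinite index is never LERF. We give a short proof of his theorem. After passing to finite covers, we write down a finitely generated subgroup $H$ and an element $w$. A comparison of two orders in a finite cyclic group shows that $w$ lies in every finite index subgroup containing $H$. An action on two copies of $\Z$ shows that $w\notin H$.
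\end{abstract}

\maketitle

\section{Introduction}

A subgroup of a group $G$ is called \emph{separable} when it is an intersection of finite index subgroups of $G$. The group $G$ is called \emph{LERF} when each of its finitely generated subgroups has this property. In topology, separability is what allows a compact immersed object to be embedded in a finite cover \cite{Sc}.

Free groups \cite{Ha}, surface groups \cite{Sc} and finite volume hyperbolic $3$-manifold groups \cite{Ag2,Wi} are LERF. Gluing such manifolds can destroy the property: examples were found first among graph manifolds \cite{BKS,RW,NW} and then among mixed $3$-manifolds \cite{Liu,Sun1}. Sun treated abelian amalgamations of hyperbolic $3$-manifold groups in \cite{Sun1}, and obtained the following general result in \cite{Sun2}.

\begin{theorem}[Sun]\label{main}
For $i=1,2$, let $M_i$ be a finite volume hyperbolic $3$-manifold. Suppose that a nontrivial finitely generated group $A$ is embedded in each $\pi_1(M_i)$ as a geometrically finite subgroup of infinite index. Then $\pi_1(M_1)*_A\pi_1(M_2)$ is not LERF.
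\end{theorem}

The manifolds may be closed or cusped, and need not be orientable. In \cite{Sun2}, infinite index is part of the convention on geometrically finite subgroups (see Section 2.3 there). It cannot be omitted, as the case $A=\pi_1(M_1)=\pi_1(M_2)$ shows.

Sun deduced from Theorem \ref{main} that closed arithmetic hyperbolic $4$-manifold groups are not LERF. Combined with \cite{Sun1} and the work of Bogachev, Slavich and Sun \cite{BSS}, this shows that no arithmetic hyperbolic lattice in dimension at least $4$ is LERF.

\bigskip

The purpose of this paper is to give a short proof of Theorem \ref{main}. Like the proof in \cite{Sun2}, which is the only earlier one we know, it has two steps.

The first step produces fibered classes, on finite covers of $M_1$ and $M_2$, that agree on the edge group. One of them is then perturbed so that its values on two conjugates of the edge group have ratio $n:(n+1)$. Both ideas are Sun's (\cite[Theorem 3.1, Propositions 4.1 and 4.3]{Sun2}), and we use his main tools: virtual retractions, Agol's fibering theorem and Klein combination. We give a condensed argument in full.

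The second step is where the proofs differ. Sun passes to a graph of groups with two edges and realizes it by a graph of spaces. He maps into it a complex made of $2n+2$ surfaces and $4n$ arcs, and determines the associated covering space. He then applies Scott's criterion, glues cohomology classes in a hypothetical finite cover, and compares degrees in a further cover. We replace all of this by the formulas
\[
H=\langle F_1,F_2,g^{-1}h\rangle,\qquad w=b^{-1}h^2b,
\]
where $F_1$ and $F_2$ are virtual fiber subgroups of the two factors, and by two elementary lemmas about $H$ and $w$. This step uses no topology and no normal forms.

The underlying obstruction is still the spirality of Rubinstein--Wang \cite{RW} and Liu \cite{Liu}, on which Sun's proof is also based. We detect it by comparing orders of elements in a finite cyclic group. This device is familiar from the proof that the Baumslag--Solitar group $BS(2,3)$ is not residually finite (see \cite{Me}).

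Section \ref{prelim} states the known results that we use. Section \ref{fibered} carries out the first step. Section \ref{nonsep} carries out the second and concludes the proof.

\section{Preliminaries}\label{prelim}

Throughout this section, $\Lambda<\mathrm{Isom}_+(\mathbb{H}^3)$ is the fundamental group of an orientable finite volume hyperbolic $3$-manifold.

\subsection{Subgroup separability}

Subgroups of LERF groups are LERF. We apply this to the following subgroups of an amalgamation.

\begin{lemma}\label{sub}
If $L_1<G_1$ and $L_2<G_2$ satisfy $L_1\cap A=L_2\cap A=A'$, then the natural homomorphism $L_1*_{A'}L_2\to G_1*_AG_2$ is injective.
\end{lemma}

\begin{proof}
We have $L_i\setminus A'\subset G_i\setminus A$, so reduced words go to reduced words. Apply the normal form theorem \cite[Theorem IV.2.6]{LS}.
\end{proof}

\subsection{Fibered classes}

A class in $H^1(\Lambda;\Q)=\mathrm{Hom}(\Lambda,\Q)$ is \emph{fibered} if some nonzero multiple of it is induced by a fibration of the manifold over the circle. The kernel of a fibered class is the fundamental group of a compact surface, so it is finitely generated. The restriction of a fibered class to a finite index subgroup is fibered.

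\begin{theorem}[\cite{Th}]\label{open}
The fibered classes form an open subset of $H^1(\Lambda;\Q)$.
\end{theorem}

The next result is Agol's fibering theorem \cite[Theorem 5.1]{Ag1}, whose hypothesis holds for $\Lambda$ by \cite{Ag2,Wi}. It is stated in this form in the introduction of \cite{FK}.

\begin{theorem}\label{agol}
For each nonzero $\beta\in H^1(\Lambda;\Q)$, there is a finite index subgroup $L<\Lambda$ such that $\beta|_L$ is a limit of fibered classes in $H^1(L;\Q)$.
\end{theorem}

\subsection{Virtual retractions}

A group $L$ \emph{retracts onto} $B$ if $B<L$ and some homomorphism $L\to B$ is the identity on $B$. The following is \cite[Theorem 1.3]{CDW}, which applies because $\Lambda$ is virtually compact special \cite{Ag2,Wi}.

\begin{theorem}\label{retract}
If $B<\Lambda$ is geometrically finite, then some finite index subgroup of $\Lambda$ retracts onto $B$.
\end{theorem}

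We also need the simplest case of the Klein--Maskit combination theorem \cite[Theorem VII.C.2]{Ma}. Let $B_1,B_2$ be nontrivial torsion-free geometrically finite Kleinian groups, and let $D_1,D_2\subset\partial\mathbb{H}^3$ be the two closed discs bounded by a round circle. Suppose that each $D_i$ misses the limit set of $B_i$ and is disjoint from its translates by nontrivial elements of $B_i$. Then $\langle B_1,B_2\rangle=B_1*B_2$, and this group is geometrically finite.

\begin{lemma}\label{klein}
Let $A<\Lambda$ be nontrivial, geometrically finite and of infinite index. Then there is a loxodromic $g\in\Lambda$ such that $\langle A,g\rangle=A*\langle g\rangle$, and some finite index subgroup of $\Lambda$ retracts onto this free product.
\end{lemma}

\begin{proof}
The complement of the limit set of $A$ is nonempty, and $A$ acts on it freely and properly discontinuously. So it contains a closed round disc $D_1$ that is disjoint from its nontrivial $A$-translates. Pairs of fixed points of loxodromic elements of the lattice $\Lambda$ are dense in $\partial\mathbb{H}^3\times\partial\mathbb{H}^3$. Choose such an element with both fixed points in the interior of $D_1$. If $g$ is a high power of it, then every $g^k$ with $k\neq0$ maps the complementary disc $D_2$ into the interior of $D_1$. Apply the combination theorem to $A$ and $\langle g\rangle$, and then apply Theorem \ref{retract}.
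\end{proof}

\section{Fibered structures on the two factors}\label{fibered}

The goal of this section is the following statement.

\begin{proposition}\label{model}
Every amalgamation as in Theorem \ref{main} contains a subgroup, which we write as $G=G_1*_AG_2$ after renaming the edge group, with these properties.
\begin{enumerate}
\item There is a homomorphism $\chi:G_2\to\Z$ with finitely generated kernel such that $\chi(A)=\Z$.
\item There is a surjective homomorphism $\epsilon:G_2\to\Z$ such that $\epsilon(A)=0$.
\item There are an index two subgroup $\Gamma<G_1$ containing $A$, an element $g\in G_1\setminus\Gamma$, an integer $n\geq2$ and a homomorphism $\phi:\Gamma\to\Z$ with finitely generated kernel, such that
\[
\phi(x)=n\chi(x)\quad\text{and}\quad\phi(g^{-1}xg)=(n+1)\chi(x)\qquad\text{for all }x\in A.
\]
\end{enumerate}
\end{proposition}

\subsection{Passing to finite covers}

Start with $G_i=\pi_1(M_i)$. To \emph{shrink} the amalgamation is to replace $G_1,G_2,A$ by finite index subgroups $L_1,L_2,A'$ with $L_1\cap A=L_2\cap A=A'$. We keep the old names and restrict any classes already chosen. By Lemma \ref{sub}, the new amalgamation is a subgroup of the old one. It still satisfies the hypotheses of Theorem \ref{main}, and a class that was nonzero on $A$ remains so.

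Suppose that $L<G_i$ retracts onto a finite index subgroup $A'$ of $A$. The kernel of the retraction meets $A$ in a finite group, which is trivial because $A$ is torsion-free. So the retraction is injective on $L\cap A$, and hence $L\cap A=A'$.

We use this twice. First, let $A'$ consist of the elements of $A$ that preserve orientation in both $M_1$ and $M_2$. Applying Theorem \ref{retract} to $A'$ in the orientation-preserving subgroup of each factor, we shrink so that both manifolds are orientable. Second, applying Theorem \ref{retract} to $L\cap A$ in the other factor gives:
\begin{itemize}
\item[$(*)$] For any finite index subgroup $L$ of one factor, we can shrink so that this factor becomes $L$ and the other factor retracts onto the new edge group.
\end{itemize}

\subsection{Matching fibered classes}

\begin{lemma}\label{match}
After shrinking, there is a homomorphism $\chi:G_1*_AG_2\to\Z$ such that $\chi(A)=\Z$ and both $\chi|_{G_1}$ and $\chi|_{G_2}$ are fibered.
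\end{lemma}

\begin{proof}
Take $1\neq c\in A$. Cyclic groups are geometrically finite, so by Theorem \ref{retract} some finite index subgroup of $G_1$ contains $c$ and has a class that is nonzero on $c$. By Theorem \ref{agol}, a further finite index subgroup has a fibered class $\alpha$ that is nonzero on a power of $c$. By $(*)$, we may assume that $\alpha$ is defined on $G_1$, that $\alpha|_A\neq0$, and that there is a retraction $r_2:G_2\to A$.

Put $\beta=\alpha\circ r_2\in H^1(G_2;\Q)$. Apply Theorem \ref{agol} to $\beta$, and use $(*)$ again. Now $\beta$ is a limit of fibered classes $\beta_k\in H^1(G_2;\Q)$, and there is a retraction $r_1:G_1\to A$. The class $\alpha$ is still fibered, and $\alpha|_A=\beta|_A\neq0$. The classes
\[
\alpha_k=\alpha+(\beta_k-\beta)\circ r_1\in H^1(G_1;\Q)
\]
converge to $\alpha$ and satisfy $\alpha_k|_A=\beta_k|_A$. Fix $k$ so large that $\alpha_k$ is fibered (Theorem \ref{open}) and nonzero on $A$. Then $\alpha_k$ and $\beta_k$ define a homomorphism $\chi:G_1*_AG_2\to\Q$. Rescale it so that $\chi(A)=\Z$, and replace each $G_i$ by its finite index subgroup $G_i\cap\chi^{-1}(\Z)$.
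\end{proof}

\subsection{Proof of Proposition \ref{model}}

Take $\chi$ from Lemma \ref{match}. By Lemma \ref{klein}, we can shrink once more, without changing $A$, so that each $G_i$ retracts onto a subgroup $A*\langle g_i\rangle$. Property (1) holds for $\chi|_{G_2}$. Property (2) holds for the composition $G_2\to A*\langle g_2\rangle\to\langle g_2\rangle\cong\Z$.

For (3), put $g=g_1$. The homomorphism $A*\langle g\rangle\to\Z/2\Z$ that kills $A$ but not $g$ has kernel
\[
A*g^{-1}Ag*\langle g^2\rangle.
\]
Let $\Gamma<G_1$ be the preimage of this kernel under the retraction. Then $\Gamma$ has index two, does not contain $g$, and retracts onto the displayed free product. So there is a homomorphism $\delta:\Gamma\to\Z$ with $\delta(x)=0$ and $\delta(g^{-1}xg)=\chi(x)$ for all $x\in A$. By Theorem \ref{open}, the class $\chi|_\Gamma+\delta/n$ is fibered for some $n\geq2$. Then $\phi=n\chi|_\Gamma+\delta$ satisfies (3). \qed

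\section{Construction of a nonseparable subgroup}\label{nonsep}

In this section, $G=G_1*_AG_2$ is any amalgamation of groups with properties (1)--(3) of Proposition \ref{model}.

\subsection{The subgroup $H$ and the element $w$}

Choose $a\in A$ with $\chi(a)=1$, and put $b=g^{-1}ag\in\Gamma$. Thus $\phi(a)=n$ and $\phi(b)=n+1$. Choose $h\in G_2$ with $\epsilon(h)=1$. After multiplying $h$ by a power of $a$, we may assume that $\chi(h)=0$. Define
\[
F_1=\ker\phi,\qquad F_2=\{u\in G_2\mid \chi(u)=0\text{ and }\epsilon(u)\text{ is even}\},
\]
\[
H=\langle F_1,F_2,g^{-1}h\rangle,\qquad w=b^{-1}h^2b.
\]
The group $F_1$ is finitely generated, and so is $F_2$, which has index two in $\ker\chi$. Hence $H$ is finitely generated.

\subsection{Nonseparability of $H$}

\begin{lemma}\label{closure}
Every finite index subgroup $L<G$ that contains $H$ also contains $w$.
\end{lemma}

\begin{proof}
Since $L$ contains $F_1$, the subgroup $L\cap\Gamma$ is normal in $\Gamma$, and $C=\Gamma/(L\cap\Gamma)$ is a finite cyclic group. Since $L$ contains $F_2\supset[G_2,G_2]$, the subgroup $L\cap G_2$ is normal in $G_2$. Conjugating first by $h^{-1}\in G_2$ and then by $g^{-1}h\in L$, we find for every integer $k$ that
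\[
a^k\in L\iff h^{-1}a^kh\in L\iff g^{-1}a^kg=b^k\in L.
\]
So $a$ and $b$ have the same order in $C$. As $C$ is cyclic, they generate the same subgroup of $C$. Thus $b=a^k\ell$ for some $k\in\Z$ and $\ell\in L$. Finally, $h^2$ lies in the normal subgroup $F_2$ of $G_2$, so
\[
w=\ell^{-1}(a^{-k}h^2a^k)\ell\in L.\qedhere
\]
\end{proof}

\begin{lemma}\label{action}
The element $w$ does not lie in $H$.
\end{lemma}

\begin{proof}
We extend the action of $G_1$ on the coset space $Y=G_1/F_1$ to an action of $G$ in which $H$ fixes the point $y=F_1$ and $w$ does not.

Identify $Y$ with $\Z\times\{0,1\}$ by sending $g^j\gamma F_1$ to $(\phi(\gamma),j)$, for $\gamma\in\Gamma$ and $j\in\{0,1\}$. This is a bijection, since $\phi(b)-\phi(a)=1$ makes $\phi$ surjective. By property (3), each $x\in A$ acts as $\sigma^{\chi(x)}$, where
\[
\sigma(m,j)=(m+n+j,\,j).
\]
All orbits of $\sigma$ are infinite. Since $n\geq2$, the points
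\[
y=(0,0),\qquad gy=(0,1),\qquad by=(n+1,0)
\]
lie in three different orbits. Let $\tau$ be the permutation of $Y$ that exchanges $\sigma^k(y)$ and $\sigma^k(gy)$ for every $k\in\Z$, and that equals $\sigma$ on all remaining orbits. It commutes with $\sigma$, so $G_2$ acts on $Y$ by
\[
u\longmapsto\sigma^{\chi(u)}\tau^{\epsilon(u)}.
\]
Because $\epsilon(A)=0$, the actions of $G_1$ and $G_2$ agree on $A$. They therefore define an action of $G$.

The group $F_1$ fixes $y$. So does $F_2$, which acts by even powers of $\tau$. So does $g^{-1}h$, because $h$ acts as $\tau$ and $\tau(y)=gy$. Hence $H$ fixes $y$. On the other hand, $h^2(by)=\sigma^2(by)\neq by$, so $wy\neq y$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $G$ be the subgroup given by Proposition \ref{model}. By Lemmas \ref{closure} and \ref{action}, its finitely generated subgroup $H$ is not separable. So $G$ is not LERF, and neither is the amalgamation of $\pi_1(M_1)$ and $\pi_1(M_2)$ that contains it. \qed

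\end{document}
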